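\documentclass[letterpaper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Rotating BTZ Green's function as a sum over its quasinormal poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}

The quasinormal frequencies of the Klein-Gordon field in the rotating BTZ black hole are the poles of its frequency domain Green's function. For Dirichlet and Robin boundary conditions we determine when the sum over these poles gives the retarded Green's function. For nonzero angular eigenvalue we prove that it does so once the light signal reflected at infinity has arrived, and that it diverges earlier. For the axisymmetric mode the convergence begins after an additional delay, which we calculate exactly. The delay vanishes outside a set of parameters of Hausdorff dimension zero, but it is infinite on a residual set, where the quasinormal series diverges at all times. Summing close poles in pairs always removes the delay. We also prove that, if the ratio of the horizon radii is irrational, the Robin couplings that produce a double pole are dense among the positive couplings, whereas if it is rational they form a discrete set.

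\end{abstract}

\section{Introduction}
\label{s: Introduction}

A perturbed black hole relaxes through its quasinormal modes (QNM), and Leaver showed that their complex frequencies, the quasinormal frequencies (QNF), are poles of the frequency domain Green's function \cite{Leaver}, \cite{Berti}. Knowing the poles is not enough to recover the evolution of the field, because the QNM are in general not complete \cite{Warnick}. For the P\"oschl-Teller potential Beyer proved that the QNM series represents the solution at late times \cite{Beyer}. Regions of convergence have recently been obtained for the Schwarzschild and Kerr black holes \cite{ACW}--\cite{Ciattaglia}, and they are bounded by light rays that bounce at certain radii.

In asymptotically anti-de Sitter black holes the QNF are also the poles of the retarded correlators of the dual field theory \cite{BSS}, and they depend on the condition imposed at infinity. In a range of masses the Dirichlet condition can be replaced by a Robin condition \cite{Ishibashi}, which describes a double-trace deformation of the dual theory \cite{Witten}.

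For the Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} the Dirichlet QNF of the Klein-Gordon field are known exactly \cite{Cardoso}, \cite{Birmingham}. L\'opez-Ortega and Mata-Pacheco recovered them as the zeros of the Wronskian in Green's function \cite{LM}, and the residues are studied in Ref.\ \cite{Zhou}. With Robin conditions the QNF solve a transcendental equation, and an unstable mode appears beyond a threshold \cite{Ferreira}--\cite{Dias}. Double roots of this equation, called exceptional points, were located for low overtones by Wang and Yang in the static black hole \cite{Wang}, and by Long et al.\ in the rotating black hole \cite{Long}. On the sum over the poles, the closest work is that of Arnaudo, Carballo and Withers \cite{ACW}. For the static BTZ black hole with the Dirichlet condition they find that the QNM series converges after the arrival of the light ray reflected at infinity.

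Here we solve the convergence problem for every nonextremal BTZ black hole and every angular eigenvalue, with Dirichlet or Robin conditions. Rotation produces a new effect. For the axisymmetric mode the two towers of poles have different spacings along the same line, and their high overtones can come arbitrarily close. We prove that for an irrational ratio of the horizon radii this makes the exceptional points dense in the positive Robin couplings. We also prove that it can postpone the convergence beyond the time given by the light ray, even forever, and we find the delay exactly. We are not aware of previous results of either kind for black holes. Small denominators are classical in the theory of Dirichlet and power series \cite{Bernstein}, \cite{Hardy}. In black hole physics, arithmetic conditions have appeared in the pattern of highly damped QNF \cite{Skakala}, and in Kehle's work on cosmic censorship \cite{Kehle}, where genericity in measure and in category are also contrasted.

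\section{QNF of the BTZ black hole}
\label{s: QNF}

We set the anti-de Sitter radius equal to one and write the metric as
\begin{equation}
 ds^2=-f dt^2+\frac{dr^2}{f}+r^2(d\phi-Ndt)^2,
\end{equation}
with $f=(r^2-r_+^2)(r^2-r_-^2)/r^2$, $N=r_+r_-/r^2$ and $0\le r_-<r_+$. The tortoise distance to infinity is
\begin{equation}
 x=\int_r^\infty\frac{dr}{f}=\frac{r_+\artanh(r_+/r)-r_-\artanh(r_-/r)}{r_+^2-r_-^2}.
\end{equation}
In the Klein-Gordon equation $(\Box-\mu^2)\Psi=0$, with $\mu^2\ge-1$, we put $\Psi=r^{-1/2}u(x)e^{st}e^{im\phi}$, where $s=-i\omega$ and the integer $m$ is fixed. Then
\begin{equation}\label{e: radial}
 u''=\left[(s+imN)^2+V\right]u,\qquad
 V=f\left(\frac{m^2}{r^2}+\mu^2+\frac{1}{2r}\frac{df}{dr}-\frac{f}{4r^2}\right).
\end{equation}
We use the name QNF for the values of both $\omega$ and $s$, and we define
\begin{align}
 &\nu=\sqrt{1+\mu^2}, & &A=2(r_+-r_-), & &P=\frac{s+im}{A}, & &z=\frac{r^2-r_+^2}{r^2-r_-^2},\nonumber\\
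 &h_\pm=\frac{1\pm\nu}{2}, & &B=2(r_++r_-), & &Q=\frac{s-im}{B}, & &\theta=\frac{A}{B}.
\end{align}
Notice that $\theta$ is rational exactly when $r_-/r_+$ is rational.

Equation (\ref{e: radial}) has the solutions \cite{Birmingham}, \cite{LM}
\begin{align}
 u_\pm&=\sqrt r\,z^{\frac{P+Q}{2}}(1-z)^{h_\pm}\,{}_2F_1(h_\pm+P,h_\pm+Q;1\pm\nu;1-z),\label{e: upm}\\
 u_H&=\sqrt r\,z^{\frac{P+Q}{2}}(1-z)^{h_+}\,\frac{{}_2F_1(h_++P,h_++Q;1+P+Q;z)}{\Gamma(1+P+Q)},
\end{align}
where $u_-$ is used only for noninteger $\nu$. The three functions are entire in $s$. As $x\to0$ we have $1-z=\frac14ABx^2(1+O(x^2))$ and $u_\pm\sim(AB/4)^{h_\pm}x^{1/2\pm\nu}$. Hence, with $W(u,v)=uv'-vu'$, we get $W(u_-,u_+)=w$, where $w=\nu AB/2$. The connection formula of the hypergeometric function \cite{NIST} gives
\begin{equation}\label{e: connection}
 u_H=\frac{\Gamma(\nu)}{\Gamma(h_++P)\Gamma(h_++Q)}\,(u_--\eta\Phi\,u_+),
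\end{equation}
with
\begin{equation}
 \Phi(s)=E(P)E(Q),\qquad E(\xi)=\frac{\Gamma(h_++\xi)}{\Gamma(h_-+\xi)},\qquad \eta=\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}.
\end{equation}

At the outer horizon we require an ingoing field, which selects $u_H$. At infinity we impose one of the following conditions:

a) Dirichlet, for $\nu\ge0$. The solution is proportional to $u_+$.

b) Robin, for $0<\nu<1$. The solution is proportional to $u_g=u_-+\eta g\,u_+$, with $g$ a real constant.

The coupling $g$ is that of Refs.\ \cite{Wang}, \cite{Long}, and $g=0$ is the Neumann condition. The double-trace coupling, that is, the ratio of the coefficients of $r^{-1-\nu}$ and $r^{-1+\nu}$ in $\Psi$, is $\kappa=\eta g(r_+^2-r_-^2)^\nu$.

If $u_\infty$ denotes the solution selected at infinity, the frequency domain Green's function is $\tilde G=u_\infty(x_<)u_H(x_>)/W(u_H,u_\infty)$, where $x_<$ and $x_>$ are the smaller and the larger of $x$ and $x'$ \cite{Leaver}. For the Dirichlet condition the Wronskian of Ref.\ \cite{LM} gives
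\begin{equation}\label{e: GD}
 \tilde G_D=\frac{2\,\Gamma(h_++P)\Gamma(h_++Q)}{AB\,\Gamma(1+\nu)}\,u_+(x_<)u_H(x_>),
\end{equation}
which holds for all $\nu\ge0$ by continuity. As in Ref.\ \cite{ACW}, we use the connection formula to separate the term that contains the QNF. For noninteger $\nu$ we obtain
\begin{align}
 \tilde G_D&=-\frac{\eta\Phi}{w}\,u_+(x)u_+(x')+\frac{u_+(x_<)u_-(x_>)}{w},\label{e: GD split}\\
 \tilde G_g&=\frac{u_g(x)u_g(x')}{\eta w\,(\Phi+g)}-\frac{u_g(x_<)u_+(x_>)}{w}.\label{e: Gg}
\end{align}
The last term of each formula is entire, and $u_g$ never vanishes identically. Thus the Robin QNF are the zeros of $\Phi+g$, and the order of the pole of the kernel $\tilde G_g$ is the order of the zero.

To locate these zeros, let $0<\nu<1$. Euler's product gives
\begin{equation}
 E(\xi)=E(0)\prod_{n=0}^\infty\frac{1+\xi/(n+h_-)}{1+\xi/(n+h_+)} .
\end{equation}
For $\im\xi>0$ the argument of $E(\xi)$ is therefore the total angle subtended at $\xi$ by the disjoint intervals $[-n-h_+,-n-h_-]$. It lies in $(0,\pi)$, and in $(0,\pi/2)$ if in addition $\re\xi\ge0$. It follows also that $E'>0$ on the real axis, away from the poles.

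If $|\im s|>|m|$, the imaginary parts of $P$ and $Q$ have equal signs and $\Phi$ cannot be positive. If $|\im s|<|m|$, they have opposite signs and $\Phi$ cannot be negative. If $|\im s|=|m|\ne0$, then $\Phi$ is zero, infinite or nonreal. Finally, let $m=0$ and let $s$ be a real zero of $\Phi+g$ with $g<0$. Then $E(P)$ and $E(Q)$ have equal signs, and so $\Phi'(s)\neq0$.

In the half-plane $\re s\ge0$ we consider $L=\log E(P)+\log E(Q)$, which satisfies $|\im L|<\pi$. For real $y$ the reflection formula of the digamma function yields
\begin{equation}
 \re\frac{E'(iy)}{E(iy)}=\frac{\pi\sin\pi\nu}{\cos\pi\nu+\cosh2\pi y}>0 .
\end{equation}
Since $E'/E$ tends to zero at infinity in the right half-plane, the minimum principle gives $\re L'>0$ for $\re s\ge0$. Hence $\im L$ increases strictly along each vertical line, where it changes sign, and $\Phi$ is real only on a smooth curve parametrized by $\re s$. Along this curve $dL/d(\re s)=|L'|^2/\re L'>0$, and $L\to\infty$ by Stirling's formula. The curve starts at $s=-imr_-/r_+$, where $P=\bar Q=im/(2r_+)$. Defining $g_{\rm th}=-|E(im/(2r_+))|^2$, we conclude the following.

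\medskip\noindent
(I) \emph{For $g>g_{\rm th}$ there is no QNF with $\im\omega\ge0$. For $g\le g_{\rm th}$ there is exactly one, and it is simple. If $m\ne0$, all QNF satisfy $|\re\omega|<|m|$ when $g<0$, and $|\re\omega|>|m|$ when $g>0$. If $m=0$ and $g<0$, all QNF are simple and have $\re\omega=0$.}
\medskip

The value $g_{\rm th}$ is the known threshold at which stationary clouds exist \cite{Ferreira}, and the count agrees with the unstable modes reported in Refs.\ \cite{Bussola}--\cite{Dias}.

\section{Double poles of Green's function}
\label{s: Double poles}

We now study the high overtones. We write $X\asymp Y$ when $X/Y$ lies between two positive constants that do not depend on $s$ or on the overtone number, and we fix $\sigma>0$ to the right of all the poles. From the reflection formula of the gamma function and $h_++h_-=1$ we find
\begin{equation}\label{e: reflection}
 \Phi=\Phi_0\,S(P)S(Q),\qquad
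 S(\xi)=\frac{\cos\pi(\xi-\frac\nu2)}{\cos\pi(\xi+\frac\nu2)}=\cos\pi\nu+\sin\pi\nu\,\tan\pi(\xi+\tfrac\nu2),
\end{equation}
where, by Stirling's formula,
\begin{equation}\label{e: Stirling}
 \Phi_0=E(-P)E(-Q)=\frac{(-s)^{2\nu}}{(AB)^\nu}\left[1+O(|s|^{-1})\right],\qquad \re s\le\sigma .
\end{equation}
The function $S$ has period one and tends to $e^{\pm i\pi\nu}$ as $\im\xi\to\pm\infty$. Therefore $|S|$ is bounded below away from its zeros, and bounded above away from its poles.

In the rest of this section $0<\nu<1$. The zeros of $\Phi$ are among the Neumann points
\begin{equation}\label{e: Neumann points}
 a_n=-im-A(n+h_-),\qquad b_j=im-B(j+h_-),\qquad n,j=0,1,2,\dots
\end{equation}
Let $\mathcal U$ be the union of the open discs of radius $\delta<A/4$ centered at these points. The constant $\delta$ will be reduced a finite number of times. We call the connected components of $\mathcal U$ clusters. A cluster is a single disc or a \emph{pair} of discs, one from each tower. Outside $\mathcal U$, for $\re s\le\sigma$ and $|s|$ large,
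\begin{equation}\label{e: lower Phi}
 |\Phi(s)|\ge C^{-1}|s|^{2\nu}>2|g| .
\end{equation}
Thus only finitely many QNF lie outside $\mathcal U$. The argument principle applied to $1+g/\Phi$ shows that each distant cluster contains as many QNF as zeros of $\Phi$, that is, at most two, counting multiplicity. Here ``distant'' can be taken uniformly for $g$ in a bounded set.

For $m\ne0$ and small $\delta$ there are no pairs. In each distant disc $\Phi$ is the product of a linear factor vanishing at the center and a holomorphic function of modulus $\asymp|s|^{2\nu}$. The disc then contains one simple QNF, at a distance $O(|s|^{-2\nu})$ from its center, and at this QNF
\begin{equation}\label{e: isolated}
 |\Phi'(s)|\asymp|s|^{2\nu}.
\end{equation}

For $m=0$ we consider a distant pair with centers $a$ and $b$, and we put $d=a-b$, so that $|d|<2\delta$. We have
\begin{equation}
 S(P)=\frac{\sin[\pi(s-a)/A]}{\sin[\pi\nu+\pi(s-a)/A]},
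\end{equation}
and the same formula for $S(Q)$ with $b$ and $B$. Let $\rho=\frac12A\min(\nu,1-\nu)$ and $6\delta<\rho$. In the disc $|s-a|\le\rho$ we can write $\Phi=(s-a)(s-b)H(s)$, with $H$ holomorphic and
\begin{equation}\label{e: H}
 H(s)=\gamma|a|^{2\nu}\left[1+O\!\left(|s-a|+|d|+|a|^{-1}\right)\right],\qquad
 \gamma=\frac{\pi^2}{(AB)^{1+\nu}\sin^2\pi\nu}.
\end{equation}
The implied constant depends neither on the pair nor on $\delta$. Cauchy's estimates give $H',H''=O(|a|^{2\nu})$ in $|s-a|\le\rho/2$. Hence, for $\delta$ small and $|a|$ large,
\begin{equation}\label{e: second derivative}
 \left|\frac{\Phi''(s)}{2\gamma|a|^{2\nu}}-1\right|\le\frac12\qquad\text{for }|s-a|\le3\delta,
\end{equation}
and this disc contains the cluster. By Rolle's theorem $\Phi'$ vanishes at a real point $c$ between $a$ and $b$, with $c=a$ if $d=0$. Integrating (\ref{e: second derivative}) along segments from $c$, we get in the same disc
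\begin{equation}\label{e: Morse}
 |\Phi'(s)|\asymp|c|^{2\nu}|s-c|,\qquad |\Phi(s)-\Phi(c)|\asymp|c|^{2\nu}|s-c|^2 .
\end{equation}

We number these pairs by an index $k$, and denote their separations by $d_k$ and their critical points by $c_k$. The quantity $g_k=-\Phi(c_k)$ is the maximum of $-\Phi$ between the two centers, and (\ref{e: H}) gives
\begin{equation}\label{e: gk}
 g_k=\frac{\gamma}{4}\,|c_k|^{2\nu}d_k^2\left[1+O\!\left(|d_k|+|c_k|^{-1}\right)\right]\ge0 .
\end{equation}
The numbers $c_k$ and $g_k$ do not depend on $g$. For $g=g_k$, Green's function has a pole of order exactly two at $c_k$. For fixed $g$, every sufficiently distant pair with $g_k\ne g$ contains two simple poles. By convexity of $\Phi$ they have real $s$ if $g<g_k$ and are complex conjugate if $g>g_k$. At both poles (\ref{e: Morse}) gives
\begin{equation}\label{e: pair derivative}
 |\Phi'(s)|\asymp|c_k|^{\nu}\,|g-g_k|^{1/2}.
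\end{equation}

The distribution of the $g_k$ depends on the arithmetic of $\theta$, since
\begin{equation}\label{e: separation}
 a_n-b_j=B(j-n\theta+\beta),\qquad \beta=(1-\theta)h_- .
\end{equation}
Suppose that $\theta$ is irrational. There are coprime $p$, $q$, with $q$ arbitrarily large, such that $|\theta-p/q|<q^{-2}$. When $n$ runs through $q$ consecutive integers starting at $n_0$, the points $n\theta$ lie, modulo one, within $1/q$ of the $q$ equally spaced points $n_0\theta+(n-n_0)p/q$. They therefore come within $2/q$ of any prescribed point. Let $D>0$, choose $1<\alpha<1/\nu$, and take $n_0=\lfloor q^\alpha\rfloor$. We find integers $n\in[n_0,n_0+q)$ and $j$ with
\begin{equation}
 \left|j-n\theta+\beta-Dn_0^{-\nu}\right|<\frac2q .
\end{equation}
As $q\to\infty$ we have $n/n_0\to1$ and $n_0^\nu/q\to0$, so that $n^\nu(a_n-b_j)\to BD$. These points eventually form pairs, and by (\ref{e: gk}) their couplings $g_k$ tend to $\gamma A^{2\nu}B^2D^2/4$. This limit is an arbitrary positive number.

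Suppose instead that $\theta$ is rational. Then $S(P)S(Q)$ is periodic in $s$, and for small $\delta$ all pairs have $d_k=0$ and $g_k=0$. The distant poles that are not in a pair lie near simple zeros of this periodic function, and they satisfy (\ref{e: isolated}) for the same reason as before. Thus, for $g\ne0$ in a bounded set, the multiple poles are confined to a bounded region, where $\Phi'$ has finitely many zeros. The same conclusion holds for $m\ne0$ and any $\theta$.

We can also fix $\nu$, $r_+$ and $\kappa>0$, and vary $r_-$ in a compact subinterval of $(0,r_+)$ with $m=0$. There $g$ is positive and continuous, and the estimates above are uniform. For large $n$ we choose $j$ so that $\theta=(j+h_-)/(n+h_-)$ occurs in the middle half of the interval. By (\ref{e: separation}), $|a_n-b_j|$ grows from $0$ to $\delta$ when $r_-$ moves a distance $O(1/n)$ from that point. Meanwhile $g_k$ changes continuously from zero to a value $\asymp n^{2\nu}$, and so it crosses $g$. We have proved the following.

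\medskip\noindent
(II) \emph{Let $0<\nu<1$. If $m=0$ and $r_-/r_+$ is irrational, the couplings for which Green's function has a double pole are dense in $g>0$, and there are none in $g<0$. If $r_-/r_+$ is rational or $m\ne0$, each bounded interval contains only finitely many couplings with a multiple pole. For $m=0$, fixed $r_+$ and any fixed $\kappa>0$, the values of $r_-$ with a double pole are dense in $(0,r_+)$.}

\section{QNM expansion of Green's function}
\label{s: Expansion}

We fix $x,x'>0$ and put $t_0=x+x'$. This is the time that a light ray of zero angular momentum needs to go from $x'$ to infinity and return to $x$. The retarded Green's function is the distribution in $t$
\begin{equation}\label{e: Bromwich}
 G(t,x,x')=\frac{1}{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}e^{st}\,\tilde G(s,x,x')\,ds .
\end{equation}

To close the contour we need the size of $u_\pm$ for large $|s|$. On $0<y\le x$ we write (\ref{e: radial}) as $u''(y)=(s^2+Z)u(y)$, with $|Z|\le C(|s|+y^{-2})$. We take $y_0=K/|s|$, where $K$ is a constant, and we note that
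\begin{equation}\label{e: integrable}
 \int_{y_0}^x|Z/s|\,dy=O(1).
\end{equation}
At $y_0$ the ratio of the terms $l+1$ and $l$ of the series in (\ref{e: upm}) is bounded by $C[(l+1)^{-1}+|s|^{-1}]^2$. We can therefore take the limit $|s|\to\infty$ term by term, and at $y=y_0$ we obtain
\begin{equation}\label{e: Bessel}
 u_\pm=(AB/4)^{h_\pm}y^{1/2\pm\nu}\left[{}_0F_1(;1\pm\nu;s^2y^2/4)+o(1)\right],
\end{equation}
together with the formula that results from applying $y\,d/dy$ to both sides. The combinations $v_1=u+u'/s$ and $v_2=u-u'/s$ satisfy
\begin{equation}
 v_1'=sv_1+\frac{Z}{2s}(v_1+v_2),\qquad v_2'=-sv_2-\frac{Z}{2s}(v_1+v_2).
\end{equation}
From (\ref{e: integrable}), (\ref{e: Bessel}) and Gronwall's inequality we get, for all large $|s|$,
\begin{equation}\label{e: upper}
 |u_\pm(x)|\le C|s|^{-1/2\mp\nu}e^{|\re s|x}.
\end{equation}
The same proof applies, with $\re\nu$ in the exponent, uniformly on compact sets of complex $\nu$ that avoid the integers.

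We also need a lower bound when $\re s\to-\infty$ with $\im s$ bounded, which is where the poles lie. The function $\chi=-u'/(su)-1$ satisfies $\chi'=s\chi(2+\chi)-Z/s$. Since $s/|s|\to-1$, as long as $|\chi|\le1/2$ we have
\begin{equation}\label{e: Riccati}
 |\chi|'\le-|s||\chi|+|Z/s| .
\end{equation}
By (\ref{e: Bessel}), for $u=u_\pm$ the initial value $\chi(y_0)$ tends to $I_{\pm\nu}'(K)/I_{\pm\nu}(K)+1/(2K)-1$, where $I_{\pm\nu}$ is the modified Bessel function. This expression tends to zero as $K\to\infty$. We fix $K$ so large that, for large $|s|$, both $|\chi(y_0)|<1/2$ and $|Z/s|<|s|/2$ on $[y_0,x]$. Then (\ref{e: Riccati}) keeps $|\chi|$ below $1/2$, and its integral gives $|s|\int_{y_0}^x|\chi|\,dy=O(1)$. Hence $\log[u(x)/u(y_0)]=-sx+O(1)$, and in this region
\begin{equation}\label{e: two sided}
 |u_\pm(x)|\asymp|s|^{-1/2\mp\nu}e^{|\re s|x},\qquad |u_g(x)|\asymp|u_-(x)| .
\end{equation}

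For the Dirichlet condition we define $\mathcal U$ and its clusters as before, with $h_+$ in place of $h_-$ in (\ref{e: Neumann points}), so that $|\Phi|\le C|s|^{2\nu}$ outside $\mathcal U$. Using this bound in (\ref{e: GD split}), or (\ref{e: lower Phi}) in (\ref{e: Gg}), together with (\ref{e: upper}), we find
\begin{equation}\label{e: G bound}
 |\tilde G|\le C|s|^{-1}e^{|\re s|t_0},\qquad s\notin\mathcal U,\quad\re s\le\sigma,\quad|s|\text{ large}.
\end{equation}
Formula (\ref{e: GD split}) is not available when $\nu$ equals an integer $\nu_0\ge0$. In that case we take $\epsilon<\min(1/2,\delta/B)$. For $s$ outside the set $\mathcal U$ of $\nu_0$, the expression (\ref{e: GD}) is holomorphic in $|\nu-\nu_0|\le\epsilon$, because its poles move by less than $\delta/2$. On the circle $|\nu-\nu_0|=\epsilon$ the bound (\ref{e: G bound}) holds uniformly, and the maximum principle extends it to $\nu_0$.

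Let $\zeta(t)$ be smooth with compact support in $t>t_0$. Integrating by parts, we see that $\int e^{st}\zeta\,dt=O(|s|^{-2}e^{-|\re s|t_0})$ for $\re s\le\sigma$. Its product with $\tilde G$ is then $O(|s|^{-3})$ outside $\mathcal U$. Since $4\delta<A\le B$, there are arbitrarily large circles centered at the origin that do not meet $\mathcal U$. After pairing (\ref{e: Bromwich}) with $\zeta$ we close the contour along these circles, and the contribution of the arcs tends to zero. Moreover, integrating (\ref{e: G bound}) over the boundary of a distant cluster $\mathcal C$ gives
\begin{equation}\label{e: cluster bound}
 \sum_{\text{poles in }\mathcal C}\operatorname{Res}\,(e^{st}\tilde G)=O\!\left(|s_{\mathcal C}|^{-1}e^{-|\re s_{\mathcal C}|(t-t_0)}\right),
\end{equation}
locally uniformly in $t$, where $s_{\mathcal C}$ is any point of $\mathcal C$. Counting each of the finitely many remaining poles as a cluster, we arrive at the following expansion.

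\medskip\noindent
(III) \emph{For all $0\le r_-<r_+$, all $m$, and either boundary condition,}
\begin{equation}\label{e: expansion}
 G(t,x,x')=\sum_{\mathcal C}\ \sum_{\text{poles in }\mathcal C}\operatorname{Res}\,(e^{st}\tilde G),\qquad t>x+x'.
\end{equation}
\emph{Each inner sum has at most two terms, and the outer sum converges absolutely and locally uniformly in $t$.}
\medskip

The usual QNM series has one term for each pole. We say that it has \emph{delay} $\tau\in[0,\infty]$ if it converges absolutely for $t>t_0+\tau$, while its terms are unbounded for $t<t_0+\tau$.\footnote{If there are infinitely many double poles we allow one exceptional value of $t$ in the second condition. This occurs only for $m=0$ and rational $\theta$.} In the first range its sum is $G$, by (III). In the second range it diverges in any order. We now calculate $\tau$.

For the Robin condition, (\ref{e: Gg}) and (\ref{e: two sided}) show that the term of a distant simple pole satisfies
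\begin{equation}\label{e: Robin term}
 \left|\frac{u_g(x)u_g(x')}{\eta w\,\Phi'(s)}\,e^{st}\right|\asymp\frac{|s|^{2\nu-1}}{|\Phi'(s)|}\,e^{-|\re s|(t-t_0)} .
\end{equation}
For $m\ne0$ the estimate (\ref{e: isolated}) gives $\tau=0$. For $m=0$, a cluster with a single pole, simple or double, contributes a term bounded by (\ref{e: cluster bound}). By (\ref{e: pair derivative}), a pair with $g_k\ne g$ contributes two terms, each of modulus
\begin{equation}\label{e: pair term}
 \asymp|c_k|^{\nu-1}\,|g-g_k|^{-1/2}\,e^{-|c_k|(t-t_0)} .
\end{equation}
For irrational $\theta$ there are infinitely many such pairs, because the $g_k$ are dense in $(0,\infty)$. Since $|c_k|$ grows at least linearly with $k$, the delay is
\begin{equation}\label{e: tau Robin}
 \tau=\limsup_{k\to\infty,\ g_k\ne g}\ \frac{1}{2|c_k|}\log\frac{1}{|g-g_k|},
\end{equation}
which is nonnegative because $g_k=O(|c_k|^{2\nu})$.

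For the Dirichlet condition we put $T(\xi)=\tan\pi(\xi+\nu/2)$ and use $\eta/w=2\pi/[AB\,\Gamma(1+\nu)^2\sin\pi\nu]$. By (\ref{e: GD split}) and (\ref{e: reflection}), in the distant clusters $\tilde G_D$ has the same principal parts as
\begin{equation}\label{e: principal}
 -\frac{2\pi\,\Phi_0\,u_+(x)u_+(x')}{AB\,\Gamma(1+\nu)^2}\Big\{\cos\pi\nu\,[T(P)+T(Q)]+\sin\pi\nu\,T(P)T(Q)\Big\}.
\end{equation}
This remains true for integer $\nu$, since both functions are continuous in $\nu$ on the boundary of each cluster. The residue of $T(P)$ at $s=-im-A(n+h_+)$ is $-A/\pi$. If $T(Q)$ is finite there, the corresponding term satisfies
\begin{equation}\label{e: Dirichlet term}
 \left|\frac{2\,\Phi_0\,S(Q)}{B\,\Gamma(1+\nu)^2}\,u_+(x)u_+(x')\,e^{st}\right|\asymp\frac{|S(Q)|}{|s|}\,e^{-|\re s|(t-t_0)} ,
\end{equation}
and for the other tower we exchange $(A,P)$ with $(B,Q)$. If $m\ne0$, the imaginary part of $Q$ is a nonzero constant at these poles. Then $|S(Q)|\asymp1$, likewise for the other tower, and $\tau=0$. If $\nu$ is an integer, then $S=(-1)^\nu$ and all the poles of (\ref{e: principal}) are simple. The residues add with equal signs where the towers coincide, and again $\tau=0$.

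If $m=0$ and $\nu$ is not an integer, at the $n$th point of the first tower we have $|T(Q)|=\cot\pi\epsilon_n$, with
\begin{equation}
 \epsilon_n=\operatorname{dist}\big(\theta(n+h_+)-h_+,\,\mathbb Z\big).
\end{equation}
The distance from this point to the second tower is $B\epsilon_n$. For small $\delta$, the two terms of a pair with $\epsilon_n\neq0$ therefore have modulus $\asymp(n\epsilon_n)^{-1}e^{-An(t-t_0)}$, and the remaining terms are bounded by (\ref{e: cluster bound}). For irrational $\theta$ there are infinitely many pairs and $\epsilon_n$ vanishes at most once. Hence
\begin{equation}\label{e: tau Dirichlet}
 \tau=\frac{1}{2(r_+-r_-)}\,\limsup_{n\to\infty}\frac1n\log\frac{1}{\epsilon_n}.
\end{equation}

It remains to treat $m=0$ with rational $\theta$ and noninteger $\nu$. For small $\delta$ each distant cluster contains at most one pole, except for the Robin pairs with $g\ne0$, to which (\ref{e: pair term}) applies with $g_k=0$. Thus the series converges absolutely for $t>t_0$. The periodic function $S(P)S(Q)$ has both zeros and poles. Indeed, for $A<B$ the factor $S(Q)$ cannot cancel two consecutive zeros, or two consecutive poles, of $S(P)$, and for $A=B$ it cancels none. By (\ref{e: isolated}), (\ref{e: H}), (\ref{e: pair term}) or (\ref{e: principal}), according to the case, there is then an infinite sequence of poles whose leading Laurent coefficients have modulus at least $C^{-1}|s|^{-1}e^{|\re s|t_0}$. If they are simple, their terms are unbounded for $t<t_0$. If they are double, each term is $e^{st}$ times a linear function of $t$ whose slope is that coefficient, and these terms cannot stay bounded at two different times before $t_0$. Hence $\tau=0$.

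We finally determine how often (\ref{e: tau Robin}) and (\ref{e: tau Dirichlet}) are positive. If the delay (\ref{e: tau Robin}) exceeds $\epsilon>0$, then $|g-g_k|<e^{-2\epsilon|c_k|}$ for infinitely many $k$. Every positive power of these lengths is summable, so such couplings form a set of Hausdorff dimension zero. On the other hand $\tau=\infty$ on
\begin{equation}
 \bigcap_{k_0}\ \bigcup_{k\ge k_0}\big(g_k-e^{-c_k^2},\,g_k\big).
\end{equation}
Each union is open, and it is dense in $(0,\infty)$ by the result of Sect.\ \ref{s: Double poles}. The intersection is therefore residual in $(0,\infty)$, and by Baire's theorem it is dense and uncountable.

For (\ref{e: tau Dirichlet}) we argue in the same way on compact subintervals of $0<\theta<1$, with the points $\theta_{nj}=(j+h_+)/(n+h_+)$. These are dense, and there are $O(n)$ of them for each $n$. A positive delay requires $|\theta-\theta_{nj}|<e^{-\epsilon n}$ for some $\epsilon>0$ and infinitely many $n$. The delay is infinite if $\theta$ is irrational and $|\theta-\theta_{nj}|<e^{-n^2}$ for infinitely many $n$. This completes the proof of the following statement.

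\medskip\noindent
(IV) \emph{The QNM series converges absolutely to $G$ for $t>x+x'+\tau$ and diverges for $t<x+x'+\tau$, in the sense defined above. The delay is zero if $m\ne0$, if $r_-/r_+$ is rational, or if $\nu$ is an integer. Otherwise it is given by (\ref{e: tau Robin}) for the Robin condition and by (\ref{e: tau Dirichlet}) for the Dirichlet condition.}

\emph{For the Robin condition with $m=0$ and any irrational $r_-/r_+$, the delay vanishes outside a set of couplings of Hausdorff dimension zero, and it is infinite on a residual subset of $g>0$. For the Dirichlet condition with $m=0$, fixed $r_+$ and any noninteger $\nu$, the same two assertions hold for the parameter $r_-\in(0,r_+)$.}
\medskip

As an explicit example we take the conformally coupled field, $\mu^2=-3/4$, with the Dirichlet condition and $m=0$, in a black hole with
\begin{equation}
 \frac{r_+-r_-}{r_++r_-}=1-4\sum_{l=1}^\infty3^{-k_l},\qquad k_1=3,\qquad k_{l+1}=9^{k_l}.
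\end{equation}
This number is irrational, since the ternary expansion of the sum is not eventually periodic, and $r_-/r_+$ is very close to $2/25$. Each $k_l$ is odd, so $q=3^{k_l}$ has the form $4n+3$. For this $n$ we have $n+h_+=q/4$ and $\epsilon_n=q\sum_{l'>l}3^{-k_{l'}}\le2q\,3^{-q^2}$. Hence $\tau=\infty$. The QNF are given by the closed formulas of Refs.\ \cite{Birmingham}, \cite{LM} and they are all damped, but the sum of their contributions to Green's function diverges for all $t$, $x$ and $x'$.

\section{Conclusions}
\label{s: Conclusions}

Reference \cite{LM} identifies the Dirichlet QNF of the rotating BTZ black hole with the poles of Green's function. We have shown that, for Dirichlet and Robin conditions, these poles and their principal parts determine the retarded Green's function for $t>x+x'$, with no contribution from the arcs. For the static black hole with the Dirichlet condition this is the region found in Ref.\ \cite{ACW}. In the presence of rotation the reflected light ray still marks the start of the expansion (\ref{e: expansion}). It does not always mark the start of the usual QNM series, whose convergence depends on the delays (\ref{e: tau Robin}) and (\ref{e: tau Dirichlet}). A criterion for the convergence of QNM series based only on light rays must therefore include an assumption on the separation of the poles, or a rule for grouping them.

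The same near coincidences control the double poles. For $m\ne0$, Ref.\ \cite{Long} finds that the mass and the coupling must be selected for a variation of the spin to meet its exceptional points. For $m=0$ we find that every theory with $0<\nu<1$ and $\kappa>0$ meets exceptional points at a dense set of spins. This density is produced by high overtones, so it does not imply a visible change in the late ringdown.

Our results hold for each fixed angular eigenvalue. We have not studied the sum over $m$, the borderline time $t=x+x'+\tau$, or the extremal black hole. It would be interesting to know whether similar delays occur in other spacetimes with two thermal scales, such as black holes with a cosmological horizon.

\end{document}
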